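\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\refitem}{\par\noindent\hangindent=2em\hangafter=1 }
\title{Social Learning from Two Random Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks whether Bayesian agents with bounded private signals can learn the state on standard random networks. We give an exact answer for recursive sampling networks in which each agent draws at most two predecessors. With a uniform prior and any symmetric signal, learning holds if and only if two draws have positive probability and infinitely many agents observe the first mover alone. On the Barab\'asi--Albert network with $m$ links per agent, learning holds if and only if $m=2$. Under uniform sampling, it fails when everyone makes one draw and when everyone makes two, but holds for every mixture. When neighbors other than the first mover are anonymous, we characterize learning for every prior and every bounded signal. Finally, we give extensions to distinct neighbors and larger samples.
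\end{abstract}

\section{Introduction}

People who learn from others usually see only a few earlier decisions, and nobody designs the network that determines which ones. Their private information is also limited. When private signals are bounded, even a society that observes every past action can settle on the wrong one (Banerjee, 1992; Bikhchandani, Hirshleifer, and Welch, 1992; Smith and S{\o}rensen, 2000). Acemoglu et al.\ (2011) ask which observation networks avoid this outcome. Their positive examples, and the recent ones of Chen (2026) and Sugano (2026), are built for the purpose. Can bounded signals be aggregated on the familiar random networks, such as those formed by preferential attachment or uniform sampling?

The difficulty is that neither standard method applies. The improvement principle compares an agent's expected payoff with that of a neighbor. With bounded signals, the guaranteed improvement stops once the neighbor is more reliable than the strongest signal. Large-sample arguments need someone to observe many informative actions, whereas our agents observe one or two. Under preferential attachment neighborhoods are also correlated, so an agent's beliefs depend on what her own links reveal about everyone else's.

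Our approach compares an agent with her predecessors twice. The first comparison is ex ante. An agent whose two neighbors disagree does strictly better than by copying one at random, so disagreement must vanish. The second comparison holds after every history. With at most two neighbors and symmetric signals, the equilibrium action is at least as likely to be correct as a copy made according to fixed weights. The copies descending from one correct agent then have a chance of retaining a positive share of the population, which is incompatible with a wrong consensus. Agents who happen to see only the first mover renew this chance infinitely often.

Our main results show that this mechanism is decisive. With at most two draws, learning holds exactly when pairs are sampled and a condition that we call \emph{founder recurrence} is met. The necessity results allow any bounded number of draws. Together they classify the Barab\'asi--Albert model: one link per agent is too few, three or more are too many, and two give learning from every symmetric signal, however weak. With two links and affine attachment, learning holds exactly when the degree exponent is at most three.

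We also study anonymous observation, in which only the first mover is recognized. There we can drop symmetry. The characterization acquires one further condition: the second agent must sometimes overturn each action of the first.

As an extension, we give conditions under which learning survives sampling without replacement and the presence of larger samples. We do not settle sufficiency for asymmetric environments when all identities are observed. We also leave open preferential attachment with $m\ge3$ links and degree exponent at most $2+1/(m-1)$.

\subsection{Related Literature}

Acemoglu et al.\ (2011) obtain learning from bounded signals in networks where some agents observe the entire history and infinitely many others act on their signals. Sugano (2026) constructs a deterministic network that learns whenever the first agent strictly prefers each action with positive probability. Its neighborhoods are unbounded. Chen (2026) constructs one with bounded neighborhoods for binary symmetric signals, with a bound that depends on signal precision. Both constructions depend on the signal structure. Our networks are random, but they are standard models, each works for all symmetric signals at once, and no agent has more than two neighbors. With independent neighborhoods, two is the smallest possible bound (Acemoglu et al., 2011, Theorem 3(b)).

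Our necessity proof follows the unanimity argument for Theorem 3(c) of Acemoglu et al.\ (2011). Chen (2026) shows that this theorem is false as stated, because a long unanimous initial history can have probability zero. We therefore do not invoke it. We verify the missing property in our model and extend the argument to correlated neighborhoods.

Lobel and Sadler (2015) study correlated neighborhoods and give conditions for information diffusion, which for bounded signals is weaker than learning. Lu et al.\ (2024) find that preferential attachment fails to learn in the order of arrival, in a model with binary signals and a known graph. Our agents know only their own neighborhoods, as in Lobel and Sadler, and may draw a predecessor twice. Section~\ref{sec:extension} examines the latter convention. We handle the correlation through the P\'olya urn representation of Berger et al.\ (2014).

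The value of a second observation is the insight of Banerjee and Fudenberg (2004), who obtain learning from anonymous samples of at least two in a continuum population. Chen (2026) also uses pairs to amplify accuracy. A continuum has no aggregate randomness. With discrete agents, early chance events can produce a wrong consensus, and excluding this is our main task. Smith and S{\o}rensen (2020) study discrete agents with unordered samples, and we borrow their notion of recursive sampling and their pairing of welfare and urn arguments. Heller and Mohlin (2018) identify mean sample sizes one and two as thresholds for a lasting effect of initial behavior.

Finally, Zhao (2026) uses thinning to construct a feasible rule that approximates a fixed mixture of predecessors' actions after every history. Lemma~\ref{lem:copy} is a comparison of this kind for the equilibrium action itself, and we use thinning to extract a copying process from equilibrium play. Tracing copies backward is the duality method for the voter model (Holley and Liggett, 1975).

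\section{Setup}

\subsection{Preferences, signals, and equilibrium}

The state $\theta\in\{0,1\}$ equals $1$ with probability $\pi\in(0,1)$. Agents $n=1,2,\dots$ choose $A_n\in\{0,1\}$ in order and receive $C_n=\one\{A_n=\theta\}$. We call agent $1$ the \emph{founder}. Write $U_n=\EE C_n$. There is \emph{asymptotic learning} if $U_n\to1$.

Given $\theta$, private signals are i.i.d.\ with law $F_\theta$, where $F_0\ne F_1$. Signals are \emph{bounded}: the likelihood ratio $L=dF_1/dF_0$ exists and lies in $[1/\Lambda,\Lambda]$ for some finite $\Lambda$. The environment is \emph{symmetric} if $\pi=1/2$ and the law of $L$ under $F_1$ equals the law of $1/L$ under $F_0$.

Each agent maximizes her expected payoff given her index, her signal, and the observation described below. She tosses a fair coin when indifferent and keeps the prior after a null observation. This determines the equilibrium recursively. If $L$ is atomless, ties have probability zero and our results hold in every equilibrium.

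\subsection{Recursive Sampling}

Let $\psi_1=1$ and let $\psi_2,\psi_3,\dots$ be independent, possibly degenerate, random variables in $(0,1)$ with
\begin{equation}\label{eq:regular}
\inf_n n\,\EE\psi_n>0,\qquad
\sup_n\EE[(n\psi_n)^k]<\infty\quad\text{for every }k\ge1.
\end{equation}
Define
\[
W_n=\prod_{j=2}^n(1-\psi_j)^{-1},\qquad w_n=\psi_nW_n.
\]
Then $w_1=1$ and $W_n=w_1+\dots+w_n$. Thus $w_n$ is agent $n$'s weight and $\psi_n$ is her share on arrival.

Fix a distribution $\nu=(\nu_1,\dots,\nu_m)$. Given $\psi=(\psi_n)$, and independently across agents, each $n\ge2$ makes $k$ independent draws with probability $\nu_k$. Each draw selects $i<n$ with probability $w_i/W_{n-1}$. Let $B_n$ be the set of agents drawn. Weights and draws are independent of the state, signals, and coins. Agents know this procedure, but do not observe $\psi$ or others' draws.

There are two leading examples. \emph{Uniform sampling} is the case $\psi_n=1/n$, in which all weights equal one. In \emph{preferential attachment} with parameters $m\ge1$ and $\delta>-m$, agent $2$ sends $m$ links to agent $1$. Each later agent sends $m$ links, one at a time. Each link goes to a predecessor with probability proportional to that predecessor's current degree plus $\delta$, and repetitions are allowed. The degree exponent is $\tau=3+\delta/m$, and $\delta=0$ is the sequential version of the model of Barab\'asi and Albert (1999). This network is recursive sampling with $\nu_m=1$ and
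\begin{equation}\label{eq:beta}
\psi_j\sim\operatorname{Beta}\bigl(m+\delta,\ (2j-3)m+(j-1)\delta\bigr),\qquad j\ge2.
\end{equation}
Berger et al.\ (2014, Theorem 2.1) prove this for $m\ge2$ and $\delta\ge0$. Appendix~\ref{app:weights} recalls their argument, which covers all our parameters.

The probability that agent $n$ observes only the founder is
\[
\sigma_n=\PP(B_n=\{1\}\mid\psi)=\sum_k\nu_kW_{n-1}^{-k}.
\]
We say that \emph{founder recurrence} holds if
\begin{equation}\label{eq:FR}
\mathrm{FR}:\qquad \sum_n\sigma_n=\infty\quad\text{almost surely.}
\end{equation}
Equivalently, $B_n=\{1\}$ infinitely often almost surely. Divergence of the sum is a tail event of $\psi$, so if FR fails, the sum is almost surely finite.

\section{Main Results}

\subsection{Nonanonymous Sampling}

Under nonanonymous sampling, agent $n$ observes $B_n$ and $(A_i)_{i\in B_n}$. This is the observation structure of Acemoglu et al.\ (2011) and Lobel and Sadler (2015).

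\subsubsection{Sufficient Conditions for Asymptotic Learning}

\begin{theorem}[Learning from at most two neighbors]\label{thm:suff}
Suppose that the environment is symmetric, $\nu_1+\nu_2=1$, $\nu_2>0$, and $\mathrm{FR}$ holds. Then $U_n\to1$, and $n^{-1}\sum_{i\le n}C_i\to1$ almost surely.
\end{theorem}

The proof tracks the weighted share of correct agents,
\begin{equation}\label{eq:z}
z_n=\frac1{W_n}\sum_{i\le n}w_iC_i=(1-\psi_n)z_{n-1}+\psi_nC_n.
\end{equation}
An agent with social belief $\mu$ and one private signal is correct with probability $\frac12+\frac12\int|\mu\,dF_1-(1-\mu)\,dF_0|$. The second term is continuous and positive on $[0,1]$. Let $\kappa\in(0,\frac12]$ be its minimum. Copying one of two disagreeing neighbors at random succeeds with probability $\frac12$, so disagreement offers a gain of at least $\kappa$.

\begin{lemma}[Consensus]\label{lem:consensus}
Suppose that $\nu_1+\nu_2=1$ and $\nu_2>0$. For any prior and signal structure,
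\begin{equation}\label{eq:improve}
U_n\ge\EE z_{n-1}+2\kappa\nu_2\,\EE[z_{n-1}(1-z_{n-1})].
\end{equation}
Almost surely, $\sum_n\psi_nz_{n-1}(1-z_{n-1})<\infty$ and $z_n$ converges to $0$ or $1$. If the limit is almost surely $1$, both conclusions of Theorem~\ref{thm:suff} hold.
\end{lemma}

It remains to exclude the \emph{wrong consensus} $\cW=\{z_n\to0\}$. An ex ante inequality cannot do so alone, because it says nothing about play on that event. Let $\cF_n$ be generated by $\psi$, $\theta$, and the draws and actions of the first $n$ agents. Put $p_n=\PP(C_n=1\mid\cF_{n-1})$.

\begin{lemma}[Imitation after every history]\label{lem:copy}
Suppose that the environment is symmetric and $\nu_1+\nu_2=1$. There are numbers $Q(n,i)\ge0$ for $i<n$ and $b_n=1-\sum_{i<n}Q(n,i)\ge0$, which depend on $\psi$ but not on the history, such that
\begin{align}
p_n&\ge\sum_{i<n}Q(n,i)C_i,\label{eq:copy}\\
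p_n&\ge b_n-\PP(B_n\text{ contains a correct agent}\mid\cF_{n-1}),\label{eq:kill}\\
\sum_{i\in S}Q(n,i)&\le\PP(B_n\cap S\ne\varnothing\mid\psi)
\qquad\text{for all }S\subseteq\{1,\dots,n-1\}.\label{eq:support}
\end{align}
\end{lemma}

Inequality \eqref{eq:copy} compares agent $n$ with someone who copies $i$ with probability $Q(n,i)$ and errs with the remaining probability $b_n$. This remainder reflects the chance of overruling correct neighbors. By \eqref{eq:kill}, a willingness to overrule also produces correct actions when most agents are wrong. It must therefore be negligible if a wrong consensus is to last.

We do not compute $Q$. The constraint \eqref{eq:support} alone implies that no late agent has much influence on the distant future, and that a positive fraction of agents $i$ have influence of order $1/i$. When such an agent is correct, the weighted share of her copies has mean of order $1/i$ and variance at most of order $1/i^2$. She thus rules out $\cW$ with a probability that does not vanish with $i$. Founder recurrence supplies infinitely many such agents.

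\begin{proposition}[No wrong consensus]\label{prop:nowrong}
Suppose that the environment is symmetric, $\nu_1+\nu_2=1$, and $\mathrm{FR}$ holds. Then $\PP(\cW)=0$.
\end{proposition}

Theorem~\ref{thm:suff} follows from Lemma~\ref{lem:consensus} and Proposition~\ref{prop:nowrong}.

\subsubsection{Necessary Conditions for Asymptotic Learning}

The converse requires neither symmetry nor the bound of two draws.

\begin{theorem}[Two obstructions]\label{thm:nec}
Fix any prior, any bounded signal structure, and any $\nu$ on $\{1,\dots,m\}$. Asymptotic learning fails if $\nu_1=1$ or if $\mathrm{FR}$ fails.
\end{theorem}

With single draws, nobody sees disagreement, and improvement stops when a neighbor becomes too reliable to overrule. Without founder recurrence, there is positive probability that all late agents observe a late predecessor. If learning held, they would follow unanimous samples, and an initial run of mistakes would continue forever.

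\subsubsection{Sharp results for standard networks}

\begin{corollary}[Exact characterization]\label{cor:iff}
In a symmetric environment with $\nu_1+\nu_2=1$, asymptotic learning holds if and only if $\nu_2>0$ and $\mathrm{FR}$ holds. Under uniform sampling, it holds if and only if $0<\nu_2<1$.
\end{corollary}

Under uniform sampling, then, taking one draw away from an arbitrarily small share of agents turns failure into learning. So does giving a second draw to an arbitrarily small share.

\begin{corollary}[Preferential attachment]\label{cor:PA}
Consider preferential attachment in a symmetric environment.
\begin{enumerate}
\item[(i)] In the Barab\'asi--Albert model, asymptotic learning holds if and only if $m=2$.
\item[(ii)] If $m=2$, it holds if and only if $\tau\le3$.
\item[(iii)] It fails if $m=1$, or if $m\ge2$ and $\tau>2+1/(m-1)$. This part does not require symmetry.
\end{enumerate}
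\end{corollary}

In the Barab\'asi--Albert model, a link of agent $n$ reaches the founder with probability of order $n^{-1/2}$. All $m$ links do so with probability of order $n^{-m/2}$, and these probabilities have an infinite sum exactly when $m\le2$. Seeing disagreement requires $m\ge2$.

\subsection{Anonymous Sampling}

We now suppose that only the founder can be recognized. An agent observes how many of her draws selected the founder and, if any did, the founder's action. Of her other draws she observes only how many show each action, counting repetitions. We call this \emph{anonymous sampling}. Say that the founder is \emph{contestable} if
\begin{equation}\label{eq:contest}
\PP(A_1=0,A_2=1)>0\quad\text{and}\quad\PP(A_1=1,A_2=0)>0.
\end{equation}
This condition depends only on the prior and the signals. It holds in every symmetric environment.

\begin{theorem}[Learning under anonymous sampling]\label{thm:anon}
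Fix any prior and any bounded signal structure. Theorem~\ref{thm:nec} remains true under anonymous sampling. If $\nu_1+\nu_2=1$ and $\sup_nw_n<\infty$ almost surely, then asymptotic learning holds if and only if $\nu_2>0$, $\mathrm{FR}$ holds, and the founder is contestable.
\end{theorem}

Weights are bounded in both leading examples. Their classifications in Corollaries~\ref{cor:iff} and~\ref{cor:PA} therefore carry over to every environment with a contestable founder.

The argument now rests on an accounting identity. Suppose that an agent who sees a split pair chooses $1$ with probability $r$. When action $1$ is rare, its share grows at a rate proportional to $2r-1$. When action $0$ is rare, its share grows at a rate proportional to $1-2r$. These rates sum to zero, so the two consensus outcomes cannot both be stable in the same state. The consensus is therefore a function of the state. Since society does better than the prior, that function must be the correct one.

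\section{Extension: Distinct Neighbors and Larger Samples}\label{sec:extension}

When $\nu_2=1$, an agent observes the founder alone only by drawing her twice. If repetitions are forbidden, agents who observe the first two movers can play the same role. Say that there is \emph{no early cascade} if an agent who observes exactly $A_1$ and $A_2$ takes each action with positive probability after every feasible pair. Binary symmetric signals violate this condition. For them, our positive result with $\nu_2=1$ does rely on repeated draws.

\begin{proposition}[Other sampling rules]\label{prop:ext}
Suppose that the environment is symmetric.
\begin{enumerate}
\item[(i)] Let sampling be nonanonymous, with $\nu_1+\nu_2=1$ and $\nu_2>0$. Keep the weights, but let any agent $n\ge3$ with two draws repeat the second until it differs from the first. Asymptotic learning holds if $\nu_1>0$ and $\sum_nW_n^{-1}=\infty$ almost surely. It also holds if there is no early cascade and $\sum_nW_n^{-2}=\infty$ almost surely.
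\item[(ii)] Let sampling be anonymous, with any $\nu$ on $\{1,\dots,m\}$. Asymptotic learning holds if weights are almost surely bounded, $\mathrm{FR}$ holds, and $\nu_1+2U_1\nu_2>1$.
\end{enumerate}
\end{proposition}

Since $U_1>1/2$, the inequality in (ii) holds whenever $\nu_1+\nu_2=1$ and $\nu_2>0$. It continues to hold when a small enough share of agents receive larger samples.

\section*{References}
\begingroup
\setlength{\parskip}{0.5em}

\refitem Acemoglu, Daron, Munther A. Dahleh, Ilan Lobel, and Asuman Ozdaglar (2011). ``Bayesian Learning in Social Networks.'' \emph{Review of Economic Studies} 78(4), 1201--1236.

\refitem Banerjee, Abhijit V. (1992). ``A Simple Model of Herd Behavior.'' \emph{Quarterly Journal of Economics} 107(3), 797--817.

\refitem Banerjee, Abhijit, and Drew Fudenberg (2004). ``Word-of-Mouth Learning.'' \emph{Games and Economic Behavior} 46(1), 1--22.

\refitem Barab\'asi, Albert-L\'aszl\'o, and R\'eka Albert (1999). ``Emergence of Scaling in Random Networks.'' \emph{Science} 286, 509--512.

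\refitem Berger, Noam, Christian Borgs, Jennifer T. Chayes, and Amin Saberi (2014). ``Asymptotic Behavior and Distributional Limits of Preferential Attachment Graphs.'' \emph{Annals of Probability} 42(1), 1--40.

\refitem Bikhchandani, Sushil, David Hirshleifer, and Ivo Welch (1992). ``A Theory of Fads, Fashion, Custom, and Cultural Change as Informational Cascades.'' \emph{Journal of Political Economy} 100(5), 992--1026.

\refitem Chen, Xiaoyu (2026). ``Comment on `Bayesian Learning in Social Networks': Social Learning with Bounded Beliefs.'' arXiv:2612.33492.

\refitem Heller, Yuval, and Erik Mohlin (2018). ``Social Learning and the Shadow of the Past.'' \emph{Journal of Economic Theory} 177, 426--460.

\refitem Holley, Richard A., and Thomas M. Liggett (1975). ``Ergodic Theorems for Weakly Interacting Infinite Systems and the Voter Model.'' \emph{Annals of Probability} 3(4), 643--663.

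\refitem Lobel, Ilan, and Evan Sadler (2015). ``Information Diffusion in Networks through Social Learning.'' \emph{Theoretical Economics} 10(3), 807--851.

\refitem Lu, Kevin, Jordan Chong, Matt Lu, and Jie Gao (2024). ``Enabling Asymptotic Truth Learning in a Social Network.'' arXiv:2410.04317.

\refitem Smith, Lones, and Peter N. S{\o}rensen (2000). ``Pathological Outcomes of Observational Learning.'' \emph{Econometrica} 68(2), 371--398.

\refitem Smith, Lones, and Peter N. S{\o}rensen (2020). ``Rational Social Learning with Random Sampling.'' Working paper.

\refitem Sugano, Tohya (2026). ``Social Learning on Deterministic Networks.'' arXiv:2612.21919.

\refitem Zhao, Zihan (2026). ``Social Learning with Selective Sampling.'' arXiv preprint.
\par
\endgroup

\appendix

\section{Proofs for nonanonymous sampling}

We use the conditional Borel--Cantelli lemma in the following form. If $\xi_n\in[0,1]$ is adapted to $(\cF_n)$, then almost surely $\sum_n\xi_n$ and $\sum_n\EE[\xi_n\mid\cF_{n-1}]$ are both finite or both infinite. We write $[j]=\{1,\dots,j\}$.

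\subsection{Weights}\label{app:weights}

\begin{lemma}[Regularity of the weights]\label{lem:weights}
Almost surely, $T:=\sup_nn\sum_{j\ge n}\psi_j^2$ is finite, $\sum_n\psi_n=\infty$, and $\log W_n-\sum_{j\le n}\EE\psi_j$ converges. In particular, for each $c>0$ there is an integer $R\ge2$ such that $W_{Rn}\ge cW_n$ for all large $n$.
\end{lemma}

\begin{proof}
The variables $(j\psi_j)^2$ are independent with bounded means and variances. By the strong law, $\sum_{j\le n}(j\psi_j)^2=O(n)$. Hence $\sum_{n\le j<2n}\psi_j^2=O(1/n)$, and summing over dyadic blocks gives $T<\infty$. The series $\sum_j(\psi_j-\EE\psi_j)$ converges because its variances are summable. The remaining claims follow from $-\log(1-\psi_j)=\psi_j+O(\psi_j^2)$ and $\inf_jj\,\EE\psi_j>0$.
\end{proof}

We next verify \eqref{eq:beta}. For $j\ge2$, consider the links sent by agents after $j$ that land in $[j]$. Whether each goes to $j$ or to $[j-1]$ follows a P\'olya urn whose initial masses are the parameters in \eqref{eq:beta}. A link of agent $n$ can be generated by making this choice for $j=n-1,n-2,\dots$ until it stops. The probability of any finite initial sequence of links is therefore a product over $j$ of urn probabilities. An urn sequence with $u$ choices of $j$ and $v$ choices of $[j-1]$ has probability $\EE[\psi_j^u(1-\psi_j)^v]$. The product equals the probability under recursive sampling, because
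\begin{equation}\label{eq:stick}
\frac{w_i}{W_{n-1}}=\psi_i\prod_{i<j<n}(1-\psi_j).
\end{equation}
The Beta moments are
\[
\EE\psi_j^k=\prod_{l=0}^{k-1}\frac{m+\delta+l}{(2m+\delta)j-2m+l}.
\]
Thus \eqref{eq:regular} holds, and $\EE\psi_j=\chi/j+O(j^{-2})$ with
\[
\chi=\frac{m+\delta}{2m+\delta}=\frac{\tau-2}{\tau-1}\in(0,1).
\]
By Lemma~\ref{lem:weights}, $W_n/n^\chi$ has a positive finite limit almost surely. Markov's inequality with high moments and Borel--Cantelli give $\psi_n=O(n^{-1+\eta})$ almost surely for every $\eta>0$. Hence $w_n=\psi_nW_n$ is almost surely bounded.

\subsection{Consensus and imitation}

\begin{proof}[Proof of Lemma~\ref{lem:consensus}]
Agent $n$ can copy a uniformly chosen draw, which yields $\EE z_{n-1}$. Modify this rule by acting optimally when she has two draws that show different actions. She recognizes this event, and its probability is $2\nu_2\EE[z_{n-1}(1-z_{n-1})]$. On it, her success probability rises from $\frac12$ to at least $\frac12+\kappa$. This proves \eqref{eq:improve}.

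The variable $\psi_n$ is independent of $(z_{n-1},C_n)$. By \eqref{eq:z} and \eqref{eq:improve},
\begin{equation}\label{eq:drift}
\EE z_n-\EE z_{n-1}=\EE\psi_n\,(U_n-\EE z_{n-1})
\ge2\kappa\nu_2\,\EE[\psi_nz_{n-1}(1-z_{n-1})].
\end{equation}
Summing shows that $\sum_n\psi_nz_{n-1}(1-z_{n-1})<\infty$ almost surely. Let $\Phi(z)=\int_0^zs(1-s)\,ds$. Since $|z_n-z_{n-1}|\le\psi_n$,
\[
|\Phi(z_n)-\Phi(z_{n-1})|\le\psi_nz_{n-1}(1-z_{n-1})+\psi_n^2.
\]
The right side is summable and $\Phi$ is strictly increasing, so $z_n$ converges. Its limit is $0$ or $1$ because $\sum_n\psi_n=\infty$.

Suppose that the limit is almost surely $1$. Then $U_n\ge\EE z_{n-1}\to1$. Also $\sum_n\psi_n(1-z_{n-1})<\infty$, so summing \eqref{eq:z} gives $\sum_n\psi_n(1-C_n)<\infty$. The partial sums of $(\psi_n-\EE\psi_n)(1-C_n)$ form an $L^2$-bounded martingale, because $\psi_n$ is independent of $C_1,\dots,C_n$ and the earlier shares. It follows from \eqref{eq:regular} that $\sum_n(1-C_n)/n<\infty$. Kronecker's lemma gives $n^{-1}\sum_{i\le n}C_i\to1$.
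\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
Flip the state, invert all signal likelihood ratios, flip all coins, and leave the network unchanged. By symmetry, this map preserves the joint law. If it flips the first $n-1$ actions, then agent $n$'s social odds at an observation $o$ and at its flipped version $\bar o$ are reciprocal, so it also flips $A_n$. By induction it flips every action.

Let $r_\theta(o)$ be the probability that agent $n$ chooses $1$ after $o$ in state $\theta$. We have just shown that $r_1(\bar o)=1-r_0(o)$. Since her choice is nondecreasing in $L$, we also have $r_1(o)\ge r_0(o)$.

Fix $B_n=B$ and let $f(c)$ be her probability of being correct when $(C_i)_{i\in B}=c$. The function $f$ is the same in both states and does not depend on $\psi$. The preceding paragraph gives
\begin{equation}\label{eq:flip}
f(c)+f(\bar c)\ge1,
\end{equation}
where $\bar c$ flips every coordinate of $c$. Let $\beta(B)$ be one minus the value of $f$ when all neighbors are correct. If $B=\{i\}$, set $\lambda(B,i)=1-\beta(B)$. If $B=\{i,j\}$, set
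\[
\lambda(B,i)=\frac{(1-\beta(B))f(1,0)}{f(1,0)+f(0,1)},\qquad
\lambda(B,j)=\frac{(1-\beta(B))f(0,1)}{f(1,0)+f(0,1)}.
\]
In both cases $\sum_{i\in B}\lambda(B,i)=1-\beta(B)$. By \eqref{eq:flip}, $f(c)\ge\sum_{i\in B}\lambda(B,i)c_i$ for every $c$, and $f(c)\ge\beta(B)$ when all neighbors are wrong. Define
\[
Q(n,i)=\EE[\lambda(B_n,i)\one\{i\in B_n\}\mid\psi],
\]
so that $b_n=\EE[\beta(B_n)\mid\psi]$. Given $\psi$, the set $B_n$ is independent of the history. Averaging over it proves \eqref{eq:copy}--\eqref{eq:support}.
\end{proof}

An agent with $B_n=\{1\}$ behaves like agent $2$, since that event is independent of $(\theta,A_1)$. In a symmetric environment her social odds are $\ell$ or $1/\ell$, where $\ell\ge1$ is the mean of the founder's likelihood ratio given $\theta=0$ and $A_1=1$. Since $\ell$ is an average of values of $L$, the number $\alpha=\frac12F_1(L\ge\ell)$ is positive. Whatever the founder did, the agent is correct with probability at least $\alpha$. Hence the founder is contestable, and
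\begin{equation}\label{eq:seed}
p_n\ge\alpha\sigma_n.
\end{equation}

\subsection{The backward walk and wrong consensus}\label{app:walk}

Throughout this subsection we condition on a realization of $\psi$ satisfying Lemma~\ref{lem:weights}. With at most two draws, the following bounds hold with $\gamma=2$:
\begin{equation}\label{eq:gamma}
\PP(i\in B_n)\le\frac{\gamma w_i}{W_{n-1}}\quad(i<n),\qquad
\PP(B_n\subseteq[j])\ge\frac1\gamma\Bigl(\frac{W_j}{W_{n-1}}\Bigr)^2\quad(2\le j<n).
\end{equation}
Consider a walk that moves from $n\ge2$ to $i<n$ with probability $Q(n,i)$, is killed with probability $b_n$, and stops at $1$. Let $h_n(i)$ be the probability that it visits $i$ when started at $n$, with $h_n(n)=1$. Put
\[
H_N(i)=\sum_{n\le N}\frac{w_n}{W_N}h_n(i),\qquad M=1+8\gamma^2.
\]
Thus $H_N(i)$ is the visiting probability when the start is drawn from $[N]$ by weight.

\begin{lemma}[Bounds on influence]\label{lem:walk}
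For $i\ge2$, we have $h_n(i)\le M\psi_i$ for all $n>i$, and $H_N(i)\le M\psi_i$ for all $N$. For $2\le j<J\le N$,
\begin{equation}\label{eq:block}
\sum_{j<i\le J}H_N(i)\ge1-M\frac{W_j}{W_J}-M\sum_{n>J}\psi_nb_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(n)$ be the probability of visiting $n$ under an arbitrary starting law. Fix $j\ge2$ and divide the indices $n>j$ into bands
\[
2^kW_j\le W_{n-1}<2^{k+1}W_j,\qquad k\ge0.
\]
Let $j_k$ be the least index with $W_{j_k}\ge2^kW_j$. Band $k$ lies above $j_k$. By \eqref{eq:support} and \eqref{eq:gamma}, from any point in this band the walk is killed or enters $[j_k]$ with probability at least $1/(4\gamma)$. It then never returns. The expected number of visits to the band is thus at most $4\gamma$, and
\begin{equation}\label{eq:green}
\sum_{n>j}\frac{h(n)}{W_{n-1}}\le\sum_{k\ge0}\frac{4\gamma}{2^kW_j}=\frac{8\gamma}{W_j}.
\end{equation}
Since $Q(n,i)\le\gamma w_i/W_{n-1}$, the probability of reaching $i$ from above is at most $8\gamma^2\psi_i$. The weighted start equals $i$ with probability at most $\psi_i$. This proves the first two bounds.

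A walk that misses $(j,J]$ starts in $[j]$, jumps into $[j]$ from above $J$, or is killed above $J$. The first event has probability at most $W_j/W_J$. By \eqref{eq:green} applied at $J$, the second has probability at most $8\gamma^2W_j/W_J$. The third has probability $\sum_{n>J}H_N(n)b_n$. Adding these bounds proves \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nowrong}]
Fix $\psi$ as above, with $\sum_n\sigma_n=\infty$. Constants may depend on $\psi$.

\emph{Killing is negligible.} On $\cW$, we have $\sum_n\psi_nz_{n-1}<\infty$ almost surely if $\nu_2>0$, by Lemma~\ref{lem:consensus}. Summing \eqref{eq:z} gives $\sum_n\psi_nC_n<\infty$, and conditional Borel--Cantelli gives $\sum_n\psi_np_n<\infty$. By \eqref{eq:kill} and \eqref{eq:gamma}, $b_n\le p_n+\gamma z_{n-1}$. As $b_n$ is nonrandom given $\psi$, either $\PP(\cW)=0$ or
\begin{equation}\label{eq:summable}
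\sum_n\psi_nb_n<\infty.
\end{equation}
The same alternative holds if $\nu_2=0$. In that case \eqref{eq:flip} gives
\[
p_n\ge z_{n-1}+\frac1{W_{n-1}}\sum_{i<n}w_i\beta_i(1-2C_i),
\]
where $\beta_i=\beta(\{i\})$. By \eqref{eq:stick}, drawing $i$ is independent of $(\theta,A_i)$, so $\beta_i$ does not depend on the observer. Since $\sum_{n>i}\psi_n/W_{n-1}=1/W_i$, we have $\sum_n\psi_nb_n=\sum_i\psi_i\beta_i$. The process
\[
z_n+\sum_{i\le n}\psi_i\beta_i(2C_i-1)\Bigl(1-\frac{W_i}{W_n}\Bigr)
\]
is a submartingale with increments at most $2\psi_n$ in absolute value. Its martingale part converges, so the process is almost surely bounded below. Dropping the factors $1-W_i/W_n$ changes it by at most one. Replacing $C_i$ by $p_i$ changes it by a convergent martingale. Thus $\sum_{2\le i\le n}\psi_i\beta_i(2p_i-1)$ is bounded below. Now an agent can copy her neighbor, so $U_i\ge U_1$ for all $i$. If the signal ever overrules a lone neighbor with nonnegligible probability, this bound alone need not exclude $\cW$, and we use the trajectory directly. The same inequality \eqref{eq:flip} gives $p_n\ge(1-\bar\beta)z_{n-1}+W_{n-1}^{-1}\sum_{i<n}w_i\beta_i(1-C_i)$ with $\bar\beta=\sup_i\beta_i$, while bounded signals give $p_n\le z_{n-1}+\Lambda W_{n-1}^{-1}\sum_{i<n}w_i\beta_i$. The average $b_n=W_{n-1}^{-1}\sum_{i<n}w_i\beta_i$ changes by at most $\psi_n$ per step, and $p_n\ge b_n-z_{n-1}$. If $b_n\ge2\eps$ infinitely often, then on $\cW$ the drift $\sum\psi_n(p_n-z_{n-1})$ exceeds $\eps^2/4$ over infinitely many disjoint intervals. This is impossible, since $z_n$ and its martingale part both converge. So if $\PP(\cW)>0$, then $b_n\to0$ and $p_n\to0$ on $\cW$. The lower bound on $\sum_i\psi_i\beta_i(2p_i-1)$ then forces $\sum_i\psi_i\beta_i<\infty$. In either case we may assume \eqref{eq:summable}.

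\emph{Many agents are influential.} By a diagonal argument, choose a sequence of dates $N\to\infty$ along which $H_N(i)\to G(i)$ for every $i$. Then $G(i)\le M\psi_i$ for $i\ge2$. Choose an integer $R\ge2$ with $W_{Rj}\ge4MW_j$ for large $j$. By \eqref{eq:block} and \eqref{eq:summable},
\[
\sum_{j<i\le Rj}G(i)\ge\tfrac12\qquad\text{for all large }j.
\]
Let $c_1=8MRT$ and $c_2=1/(8R)$, and define
\[
I=\{i\ge2:\ \psi_i\le c_1/i,\ \ G(i)\ge c_2/i\}.
\]
Indices with $\psi_i>c_1/i$ contribute at most $M(Rj/c_1)\sum_{i>j}\psi_i^2\le1/8$ to the last sum. Those with $G(i)<c_2/i$ contribute at most $Rc_2=1/8$. Each remaining index contributes at most $Mc_1/j$. Hence
\[
|I\cap(j,Rj]|\ge\frac{j}{4Mc_1}\qquad\text{for all large }j.
\]
Since $\sigma_n$ is nonincreasing with infinite sum, $\sum_kR^k\sigma_{R^{k+1}}=\infty$. Taking $j=R^k$ shows that $\sum_{i\in I}\sigma_i=\infty$. By \eqref{eq:seed} and conditional Borel--Cantelli, almost surely infinitely many $i\in I$ have $C_i=1$.

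\emph{The copies of one correct agent.} Fix $i\in I$ and condition on $\cF_i$, with $C_i=1$. Set $Y_k=0$ for $k<i$ and $Y_i=1$. For $n>i$, define recursively
\[
y_n=\sum_{k<n}Q(n,k)Y_k,\qquad Y_n=C_n\one\{V_n\le y_n/p_n\},
\]
where the $V_n$ are new independent uniform variables on $(0,1)$ and $0/0=0$. Since $Y_k\le C_k$ for all $k$, inequality \eqref{eq:copy} gives $y_n\le p_n$. In the filtration enlarged by these uniforms, $Y_n$ therefore has conditional mean $y_n$, and the $Y_n-y_n$ are martingale differences.

Solving the triangular system $Y_n=\sum_kQ(n,k)Y_k+(Y_n-y_n)$ gives
\[
Y_n=h_n(i)+\sum_{i<k\le n}h_n(k)(Y_k-y_k).
\]
In particular, $\EE[Y_n\mid\cF_i]=h_n(i)\le M\psi_i$ for $n>i$. The weighted share $Z_N=W_N^{-1}\sum_{n\le N}w_nY_n$ satisfies $Z_N\le z_N$ and
\[
Z_N=H_N(i)+\sum_{i<k\le N}H_N(k)(Y_k-y_k).
\]
For large $N$ in the chosen sequence, its conditional mean is $H_N(i)\ge c_2/(2i)$. By orthogonality and Lemma~\ref{lem:walk},
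\[
\Var(Z_N\mid\cF_i)\le\sum_{k>i}H_N(k)^2\,\EE[Y_k\mid\cF_i]
\le M^3\psi_i\sum_{k>i}\psi_k^2\le\frac{M^3c_1T}{i^2}.
\]
The Paley--Zygmund inequality, $\PP(Z\ge\frac12\EE Z)\ge(\EE Z)^2/(4\EE Z^2)$ for $Z\ge0$, now yields
\[
\PP\Bigl(z_N\ge\frac{c_2}{4i}\Bigm|\cF_i\Bigr)\ge
c_3:=\frac14\Bigl(1+\frac{4M^3c_1T}{c_2^2}\Bigr)^{-1}.
\]
By the reverse Fatou lemma, with conditional probability at least $c_3$ this event occurs for infinitely many $N$. Thus $\PP(\cW^c\mid\cF_i)\ge c_3$ whenever $i\in I$ and $C_i=1$.

\emph{Conclusion.} The constant $c_3$ does not depend on $i$, so almost surely $\PP(\cW^c\mid\cF_i)\ge c_3$ infinitely often. By L\'evy's zero--one law, these probabilities converge to the indicator of $\cW^c$. Hence $\PP(\cW)=0$. Integrating over $\psi$ completes the proof.
\end{proof}

\subsection{Proof of necessity}\label{app:nec}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We treat both observation structures. Write $e_n=1-U_n$ and $\underline\pi=\min\{\pi,1-\pi\}$, and note that $e_n\le\underline\pi$.

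\emph{Single draws.} Let $\nu_1=1$. By \eqref{eq:stick}, the chance of drawing $i$ depends only on $(\psi_j)_{j\ge i}$, so this event is independent of $(\theta,A_i)$. Given what agent $n$ knows about her neighbor's identity, the action she sees therefore has an error probability $e$ that is an average of $e_1,\dots,e_{n-1}$.

Let $P(\theta,a)$ be the corresponding joint law of the state and that action. Her own error probability is
\[
\sum_a\int\min\{P(1,a)L,\,P(0,a)\}\,dF_0
\ge\frac1\Lambda\sum_a\min\{P(1,a),P(0,a)\}=\frac e\Lambda.
\]
The equality holds because the last sum is $\min\{e,1-e,\pi,1-\pi\}$. If $e\le\eps:=\underline\pi/(1+\Lambda)$, then
\[
P(a,a)\ge\underline\pi-e\ge\Lambda e\ge\Lambda P(1-a,a)\qquad(a=0,1).
\]
Copying is then optimal and her error probability is $e$. Since $e_1\ge\underline\pi/\Lambda$, induction gives $e_n\ge\eps/\Lambda$ for all $n$.

For the rest of the proof, suppose that $e_n\to0$. We show that FR must hold.

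\emph{What a list of draws reveals.} Fix a possible ordered list of draws for agent $n$. Let $u_j$ count its entries equal to $j$ and $v_j$ those below $j$. By \eqref{eq:stick}, any event $E$ determined by $\psi$, $\theta$, and the first $n-1$ actions satisfies
\[
\PP(E\mid\text{list})=\EE[D\one_E],\qquad
D=\prod_{j=2}^{n-1}D_j,\qquad
D_j=\frac{\psi_j^{u_j}(1-\psi_j)^{v_j}}{\EE[\psi_j^{u_j}(1-\psi_j)^{v_j}]}.
\]
For $u,v\le m$ we have $\EE[\psi_j^u(1-\psi_j)^v]\ge(\EE\psi_j)^u-m\EE\psi_j^{u+1}$. By \eqref{eq:regular}, this is at least a constant times $j^{-u}$ for large $j$, so $\EE D_j^2$ is uniformly bounded. When $u_j=0$, the bound $\Var((1-\psi_j)^{v_j})\le m^2\EE\psi_j^2$ gives $\EE D_j^2=1+O(j^{-2})$. At most $m$ indices have $u_j>0$. By independence, $\EE D^2\le c_0$ for a constant $c_0$ common to all agents and lists. Cauchy--Schwarz then gives, for $K<j<n$,
\begin{equation}\label{eq:tilt}
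\PP(A_j\ne\theta\mid\text{list})\le\eps_K:=\sup_{i>K}\sqrt{c_0e_i},
\qquad \eps_K\to0.
\end{equation}

\emph{Initial unanimity is possible.} Label the actions so that $\PP(A_1=0)>0$. An agent who sees only $A_1=0$ has social odds at most one, and chooses $0$ whenever $L<1$. Given any $\psi$, with positive probability agents $2,\dots,K$ draw only the founder. Thus $E_K=\{A_1=\dots=A_K=0\}$ has positive probability given $\psi$, in both states.

For $n>K$, the probability of $E_K\cap\{\theta=0\}$ given a list depends only on $(u_j,v_j)_{j\le K}$. These take finitely many values. The probability is therefore at least some $d_K>0$, uniformly over agents and lists.

\emph{Late agents follow unanimous samples.} Choose $K_0<\dots<K_{m+1}$ with $m\eps_{K_{s+1}}\le d_{K_s}/2$ for $0\le s\le m$. Put $d=\min_{s\le m}d_{K_s}/2$. Every list misses one of the $m+1$ intervals $(K_s,K_{s+1}]$. Apply the bound $d_{K_s}$ below that interval and \eqref{eq:tilt} above it. For every $n>K_{m+1}$ and every list, this gives
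\begin{equation}\label{eq:allzero}
\PP(\theta=0,\text{ all draws show }0\mid\text{list})\ge d.
\end{equation}
Choose $K\ge K_{m+1}$ with $\eps_K<d/(2\Lambda)$. If the list has an entry above $K$, the same probability with $\theta=1$ is at most $\eps_K$. Both bounds survive averaging over lists that give the same set $B_n$. Under nonanonymous sampling, an agent with $B_n\not\subseteq[K]$ who sees only zeros thus has social odds below $1/\Lambda$, and chooses $0$.

Under anonymous sampling, condition on the number of draws and the number that selected the founder, with at least one draw that did not. The resulting density $D$ is an average of list densities, so $\EE D^2\le c_0$ and \eqref{eq:allzero} still holds. The first non-founder draw lies in $[K]$ with probability
\[
\EE\Bigl[D\,\frac{W_K-1}{W_{n-1}-1}\Bigr],
\]
which tends to zero by Cauchy--Schwarz and bounded convergence. Hence every sufficiently late agent who sees only zeros, and draws someone other than the founder, chooses $0$.

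\emph{A wrong herd.} In both cases there is $N>K$ such that every $n>N$ with $B_n\not\subseteq[K]$ follows a sample of zeros. Suppose that FR fails. For $n>N$, the probabilities $\PP(B_n\subseteq[K]\mid\psi)$ are below one and at most $W_K^m\sigma_n$, so they are summable. Given $\psi$, with positive probability none of these independent events occurs. They are also independent of $E_N$ and $\theta$. With positive probability, therefore, $\theta=1$ and everyone chooses $0$. This contradicts $e_n\to0$.
\end{proof}

\subsection{Proofs of the corollaries}

The first claim of Corollary~\ref{cor:iff} combines Theorems~\ref{thm:suff} and~\ref{thm:nec}. Under uniform sampling $W_n=n$, so FR holds exactly when $\nu_1>0$.

Under preferential attachment, Appendix~\ref{app:weights} shows that $\sigma_n=W_{n-1}^{-m}$ is almost surely of order $n^{-m\chi}$. Thus FR holds exactly when $m\chi\le1$. For $m\ge2$ this is $\tau\le2+1/(m-1)$. Theorem~\ref{thm:nec} gives part (iii) of Corollary~\ref{cor:PA}, and Theorem~\ref{thm:suff} gives the remaining direction of (i) and (ii). \qed

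\section{Proofs for anonymous sampling}\label{app:anon}

Under anonymous sampling, an agent with any number of draws can copy one at random and can recognize a split pair. Lemma~\ref{lem:consensus} therefore holds, with the same proof, for every $\nu$ with $\nu_2>0$.

Fix the state. For an action $a$, let
\[
X_n^a=\sum_{i=2}^nw_i\one\{A_i=a\},\qquad x_n^a=\frac{X_n^a}{W_n},\qquad
p_n^a=\PP(A_n=a\mid\cF_{n-1}),
\]
and let $\cH_a=\{x_n^a\to1\}$. Define two numbers that do not depend on $\psi$. Let $r_n^a$ be the probability that agent $n$ chooses $a$ when her sample is two non-founder draws with different actions. Let $q_n^a$ be the probability that she rejects $a$ when her sample is one non-founder draw showing $a$. Finally, put
\[
\varphi_n=\frac{w_n}{W_{n-1}}=\frac{\psi_n}{1-\psi_n},\qquad
\Gamma_n^a=\sum_{k=2}^n\varphi_k(\nu_1+2\nu_2r_k^a-1).
\]

\begin{lemma}[Growth of a rare action]\label{lem:rare}
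Suppose that $\nu_2>0$ and that weights are almost surely bounded. Conditional on the state, the following hold.
\begin{enumerate}
\item[(i)] If $\PP(\cH_a)>0$, then $\sum_n\nu_1\psi_nq_n^a<\infty$ almost surely.
\item[(ii)] Suppose that, almost surely, $\sum_n\nu_1\psi_nq_n^a<\infty$ and some non-founder chooses $a$. If $\PP(\cH_{1-a})>0$, then $\Gamma_n^a\to-\infty$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi_n/W_{n-1}=1/W_{n-1}-1/W_n$, which is summable. Together with Lemma~\ref{lem:consensus}, this gives
\begin{equation}\label{eq:minority}
\sum_n\psi_n(1-x_{n-1}^a)<\infty\qquad\text{almost surely on }\cH_a.
\end{equation}
Summing the recursion $x_n^a=(1-\psi_n)x_{n-1}^a+\psi_n\one\{A_n=a\}$ shows that $\sum_n\psi_n\one\{A_n\ne a\}<\infty$ on $\cH_a$. By conditional Borel--Cantelli, $\sum_n\psi_np_n^{1-a}<\infty$ there. Since $p_n^{1-a}\ge\nu_1q_n^ax_{n-1}^a$, the series in (i) converges on $\cH_a$. Its convergence is a tail event of $\psi$, so (i) follows from Kolmogorov's zero--one law.

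For (ii), let $t$ be the first date with $X_t^a>0$. Condition on $\cF_t$, drop the superscript $a$ from $X$, and let $\bar w=\sup_nw_n$. For $k>t$ put $\xi_k=(X_k-X_{k-1})/X_{k-1}$. Then
\[
\xi_k^2\le\bar w\Bigl(1+\frac{\bar w}{X_t}\Bigr)\Bigl(\frac1{X_{k-1}}-\frac1{X_k}\Bigr),
\]
so $\sum_k\xi_k^2$ is bounded by an $\cF_t$-measurable constant. Consequently, both $\sum_k(\xi_k-\log(1+\xi_k))$ and the martingale $\sum_k(\xi_k-\EE[\xi_k\mid\cF_{k-1}])$ converge. Here $\EE[\xi_k\mid\cF_{k-1}]=\varphi_kp_k^a/x_{k-1}^a$. Also $W_k/W_{k-1}=1+\varphi_k$ and $\sum_k\varphi_k^2<\infty$. It follows that
\begin{equation}\label{eq:log}
\log x_n^a-\sum_{t<k\le n}\varphi_k\Bigl(\frac{p_k^a}{x_{k-1}^a}-1\Bigr)
\quad\text{converges almost surely.}
\end{equation}
Counting only single draws and split pairs gives
\[
\frac{p_k^a}{x_{k-1}^a}\ge\nu_1(1-q_k^a)+2\nu_2r_k^ax_{k-1}^{1-a}
\ge\nu_1+2\nu_2r_k^a-\nu_1q_k^a-2(1-x_{k-1}^{1-a}).
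\]
On $\cH_{1-a}$, the last two terms are summable against $\varphi_k$, by hypothesis and \eqref{eq:minority}. By \eqref{eq:log}, $\log x_n^a-\Gamma_n^a$ is bounded below there. Since $x_n^a\to0$ on that event, $\Gamma_n^a\to-\infty$ with positive probability. This too is a tail event of $\psi$, so it has probability one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
The first claim was proved in Appendix~\ref{app:nec}.

\emph{Sufficiency.} An agent who draws only the founder behaves like agent $2$. She follows the founder with positive probability, as shown in Appendix~\ref{app:nec}. By \eqref{eq:contest}, she also overturns the founder with positive probability. Both statements hold in each state, since signals are bounded. Under FR, each action is therefore almost surely taken by some non-founder.

Fix the state and suppose that $\cH_0$ and $\cH_1$ both have positive probability. Lemma~\ref{lem:rare} then gives $\Gamma_n^0\to-\infty$ and $\Gamma_n^1\to-\infty$ almost surely. But $r_k^0+r_k^1=1$ and $\nu_1+\nu_2=1$ imply $\Gamma_n^0+\Gamma_n^1=0$, a contradiction. By Lemma~\ref{lem:consensus}, $\lim_nz_n$ is thus almost surely a constant in $\{0,1\}$ in each state, and
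\[
\lim_n\EE z_n\in\{0,\pi,1-\pi,1\}.
\]
Contestability gives $\EE[z_2(1-z_2)]>0$. By \eqref{eq:drift}, $\lim_n\EE z_n>U_1\ge\max\{\pi,1-\pi\}$. The limit is therefore $1$, and learning follows from Lemma~\ref{lem:consensus}.

\emph{Necessity of contestability.} Suppose that \eqref{eq:contest} fails. Then some action, labeled $0$, is taken by the founder with positive probability and is never overturned by agent $2$. This is immediate if the founder takes both actions. If she takes only one, it is uninformative and agent $2$ always takes it too.

Suppose that learning holds. Without using the failure of FR, Appendix~\ref{app:nec} shows that all agents after some $N$ follow a sample of zeros that includes a non-founder. Now those who draw only the founder follow it as well. Everyone thus chooses $0$ on $E_N\cap\{\theta=1\}$. This event has positive probability, a contradiction.
\end{proof}

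\section{Proof of the extension}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
(i) Let $\rho_n=\sum_{i\le n}(w_i/W_n)^2$. Given $\cF_{n-1}$, the modified draws of agent $n$ can be coupled with independent draws so that they differ with probability at most $\rho_{n-1}$. The rule in the proof of Lemma~\ref{lem:consensus} earns at least the expectation of the average correctness of the draws plus $\kappa$ times the indicator of a split. This quantity lies in $[0,1]$. Hence \eqref{eq:improve} holds with $\EE\rho_{n-1}$ subtracted from its right side.

From $\rho_n=(1-\psi_n)^2\rho_{n-1}+\psi_n^2$ we obtain
\[
\sum_n\EE[\psi_n\rho_{n-1}]\le1+\sum_n\EE\psi_n^2<\infty.
\]
Moreover, for each fixed $j\le n$,
\[
\rho_n\le\max_{i\le n}\frac{w_i}{W_n}\le\max\Bigl\{\frac{W_j}{W_n},\ \sup_{i>j}\psi_i\Bigr\},
\]
so the largest share tends to zero and $\EE\rho_n\to0$. The extra term is thus summable in \eqref{eq:drift} and vanishes in \eqref{eq:improve}. The remaining conclusions of Lemma~\ref{lem:consensus} follow as before.

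It also follows that $g=\inf_{n\ge2}(1-\max_{i\le n}w_i/W_n)$ is almost surely positive. The second draw selects $i$ with probability at most $w_i/(gW_{n-1})$. For $j\ge2$, it lands in $[j]$ with probability at least $gW_j/W_{n-1}$, whatever the first draw. So \eqref{eq:gamma} holds with $\gamma=2/g$.

The proof of Lemma~\ref{lem:copy} uses only that neighborhoods have at most two members and are independent given $\psi$. Appendix~\ref{app:walk} therefore applies once $p_n$ is bounded below by a nonincreasing, $\psi$-measurable sequence with infinite sum. Under the first hypothesis, $p_n\ge\alpha\nu_1/W_{n-1}$. Under the second, the event $B_n=\{1,2\}$ is independent of $(\theta,A_1,A_2)$ and has probability at least $\nu_2w_2/W_{n-1}^2$ given $\psi$. Since there is no early cascade, $p_n\ge\alpha'\nu_2w_2/W_{n-1}^2$ for some $\alpha'>0$ and all $n\ge3$. In both cases $\PP(\cW)=0$ and learning follows.

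(ii) The inequality implies $\nu_2>0$. Fix the state $\theta$. The symmetry argument in Lemma~\ref{lem:copy} applies to anonymous observations as well. A split pair is its own flipped version, so it leaves the odds at one and $r_n^\theta=U_1$. Inequality \eqref{eq:flip} for a single draw gives $q_n^\theta\le q_n^{1-\theta}$. By FR and \eqref{eq:seed}, some non-founder almost surely chooses $\theta$.

Suppose that $\PP(\cH_{1-\theta})>0$. Part (i) of Lemma~\ref{lem:rare} gives $\sum_n\nu_1\psi_nq_n^\theta<\infty$, and part (ii) then gives $\Gamma_n^\theta\to-\infty$. However,
\[
\Gamma_n^\theta=(\nu_1+2U_1\nu_2-1)\sum_{k=2}^n\varphi_k\longrightarrow+\infty.
\]
Hence $z_n\to1$ almost surely, and Lemma~\ref{lem:consensus} gives learning.
\end{proof}

\end{document}
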